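\documentclass[11pt, a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\rk{\noindent{\sc Remark.} }
\newcommand\Irr{\mathrm{Irr}}
\newcommand\Out{\mathrm{Out}}
\newcommand\ex{\mathrm{ex}}
\newcommand\tr{\mathrm{tr}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}

\begin{document}
\title[Matchings in products of quasisimple groups]{The multiplicative matchings of\\ products of quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{multiplicative matching} in a group is a family of solutions to $xyz=1$ whose entries cannot be recombined into any other solution. We show that the bound on matchings given by quasirandomness tensorises over direct products. It follows that products of finite groups of Lie type cannot prove $\omega=2$ in the Cohn--Umans approach to matrix multiplication. This settles a case left open by Blasiak, Cohn, Grochow, Pratt and Umans. The same conclusion holds for all groups with trivial soluble radical.
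\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. A family $(S_i,T_i,U_i)_{1\leq i\leq n}$ of triples of non-empty subsets of $G$ has the \emph{simultaneous triple product property}, or is an \emph{STPP family}, if the equation
$$(s^{-1}t)(t'^{-1}u)(u'^{-1}s')=1\qquad(s\in S_i,\ t\in T_i,\ t'\in T_j,\ u\in U_j,\ u'\in U_k,\ s'\in S_k)$$
forces $i=j=k$ and $(s,t,u)=(s',t',u')$. For $n=1$ this is the \emph{triple product property}. The notion comes from complexity theory. Extending work of Cohn and Umans~\cite{CU}, Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU} showed that every STPP family satisfies
\begin{equation}\label{eq:CU}
\sum_{i=1}^n(|S_i||T_i||U_i|)^{\tau/3}\leq\sum_{\chi\in\Irr(G)}\chi(1)^\tau
\end{equation}
when $\tau$ is the exponent $\omega$ of matrix multiplication. The best upper bound of which we are aware is $\omega\leq 9/4$~\cite{OAI}, and it is conjectured that $\omega=2$. A class of groups can prove this conjecture by way of~\eqref{eq:CU} only if it contains STPP families violating~\eqref{eq:CU} for values of $\tau>2$ arbitrarily close to $2$.

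Several classes are known to be inadequate, among them the abelian groups of bounded exponent~\cite{BCCGNSU} and many nilpotent groups of bounded exponent~\cite{BCCGU}. Blasiak, Cohn, Grochow, Pratt and Umans~\cite{BCGPU} ruled out the triple product property in a single group of Lie type, using Gowers' theory of quasirandom groups~\cite{Gow}. They point out that direct products of such groups escape their argument altogether, because taking products does not increase the least degree of a non-linear character. In particular, their work leaves open whether the groups $\mathrm{SL}_2(q)^m$, with $q$ and $m$ both growing, can prove $\omega=2$.

The polynomial method does not fill this gap. To explain why, define a \emph{matching} in $G$ to be a family $(x_a,y_a,z_a)_{a\in M}$ in $G^3$ such that $x_ay_{a'}z_{a''}=1$ if and only if $a=a'=a''$. Write $\mu(G)$ for the largest value of $|M|/|G|$, and set
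$$\mu^*(G)=\sup_{t\geq1}\mu(G^t)^{1/t}.$$
Sawin~\cite{Saw} proved that $\mu^*(G)<1$ whenever $G\neq1$, but his bound for $\mu^*(\mathrm{PSL}_2(p))$ tends to about $0.919$ as $p\to\infty$, whereas a negative power of $p$ is needed. Pratt~\cite{Pra} showed that the slice rank of $\mathrm{PSL}_2(p)$ is at least a constant multiple of the group order over every field, even though quasirandomness gives $\mu(\mathrm{PSL}_2(p))=O(p^{-1/3})$.

We prove that a saving of the latter kind is obtained from every factor of a product at once. For a group $L\neq1$, let $D(L)$ be the least degree of a non-trivial irreducible complex representation of $L$. We say that subgroups $L_1,\dots,L_m$ \emph{commute} if $[L_i,L_j]=1$ whenever $i\neq j$.

\begin{thm}\label{thm:product}
Let $L_1,\dots,L_m$ be commuting non-trivial subgroups of a finite group $G$. Then
$$\mu(G)\leq\mu^*(G)\leq\prod_{i=1}^m4\,D(L_i)^{-1/48}.$$
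\end{thm}

For instance, $\mu^*(\mathrm{PSL}_2(p))=O(p^{-1/48})$. Since $\mu^*(G)\geq1/|G|$, this is best possible apart from the value of the exponent.

Write $k(G)$ for the number of conjugacy classes of $G$, and $F^*(G)$ for its generalised Fitting subgroup. The group $F^*(G)$ is perfect whenever $G$ is a direct or central product of quasisimple groups, and also whenever $G$ has trivial soluble radical. We can now state our main theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for every finite group $G$ with $F^*(G)$ perfect:
\begin{enumerate}[(i)]
\item $\mu^*(G)\leq k(G)^{-c}$;
\item every STPP family in $G$ satisfies~\eqref{eq:CU} for all $\tau\in[2,2+2c]$.
\end{enumerate}
In particular, these groups cannot yield an upper bound on $\omega$ smaller than $2+2c$ by way of~\eqref{eq:CU}.
\end{thm}

When the rank is bounded, even the packing bound $|S||T||U|=|G|^{3/2-o(1)}$ of~\cite{BCGPU} is out of reach.

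\begin{cor}\label{cor:packing}
For each $r$ there is $\varepsilon>0$ with the following property. If $G$ is a central product of any number of quasisimple groups of Lie type of rank at most $r$, over arbitrary finite fields, then every matching in $G$ has size at most $|G|^{1-\varepsilon}$, and every triple $(S,T,U)$ with the triple product property satisfies $|S||T||U|\leq|G|^{3/2-\varepsilon}$.
\end{cor}

\rk The main difficulty in Theorem~\ref{thm:main} lies with products of many groups of Lie type in large characteristic. The constant $c$ that we obtain is very small, so improvements on $9/4$ in these groups are not excluded. We do not decide whether groups of Lie type of unbounded rank can meet the packing bound. Theorem~\ref{thm:main} uses the classification of finite simple groups, while Theorem~\ref{thm:product} does not.
\medskip

Our strategy has parallels with the classification of the binary actions of sporadic groups by del Valle and Gill~\cite{dVG}. The action on the cosets of a TI-subgroup is binary exactly when no three distinct conjugates of it admit a non-trivial solution of $h_1h_2h_3=1$; this criterion is due to Gill and Guillot~\cite{GG}. (If the subgroup has order at least $3$, one obtains a matching by choosing a solution in non-identity elements from each conjugate.) Del Valle and Gill rule out binary actions by passing to subgroups, by exploiting commuting elements of prime order, and by counting solutions with characters~\cite[Lemmas 2.1, 2.7 and 2.11]{dVG}. Lemmas~\ref{lem:local}, \ref{lem:abelian} and~\ref{lem:characters} below play these three roles for arbitrary sets.

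In a product of many groups a single character count is inconclusive, as representations of small degree may cancel the main term. We therefore make a weighted count in every subproduct, choosing the weights so that these representations vanish from the total. The weights come from a dimension count of the kind used by Naslund and Sawin for sunflowers~\cite{NS} (see~\cite{BHL} for recent progress on that problem). Annihilating the terms of low degree with an alternating sum, and bounding the others spectrally, is an idea familiar from Sherstov's pattern matrix method~\cite{She}.

Section~\ref{sec:machine} relates STPP families to matchings and sets up the passage to subgroups. Theorem~\ref{thm:product} is proved in Section~\ref{sec:product}. In Section~\ref{sec:quasi} we go through the families of quasisimple groups and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:packing}.

\section{General machinery}\label{sec:machine}

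All groups are finite, and $[m]=\{1,\dots,m\}$. The product of two matchings is a matching in the direct product, so $\mu(G^{tn})\geq\mu(G^t)^n$. Letting $n\to\infty$ gives the following standard fact.

\begin{lemma}\label{lem:power}
If $\mu(G^t)\leq C\theta^t$ for all $t\geq1$, where $C$ and $\theta$ do not depend on $t$, then $\mu^*(G)\leq\theta$.
\end{lemma}

The next lemma is a quantitative form of the reduction in~\cite{BCCGNSU}.

\begin{lemma}\label{lem:stpp}
Every STPP family in $G$ satisfies $\sum_i(|S_i||T_i||U_i|)^{2/3}\leq\mu^*(G)|G|$.
\end{lemma}
\begin{proof}
Write $\sigma$ for the sum and $n$ for the number of triples. Products of STPP families are STPP families, as are their subfamilies and their cyclic shifts $(T_i,U_i,S_i)_i$. Sort the members of the $t$th power of our family according to how often each index $i$ occurs. There are at most $(t+1)^n$ classes, and within a class the sizes of the three sets are constant. Hence some class has $J$ members, with sizes of product $N$, where $JN^{2/3}\geq\sigma^t(t+1)^{-n}$. Multiplying this class by its two cyclic shifts gives an STPP family in $G^{3t}$ with $J^3$ members, all of whose sets have size $N$. In particular $N\leq|G|^{3t}$.

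We now apply the construction of Ruzsa and Szemer\'edi~\cite{RS}. Fix $\eta>0$ and suppose that $N\geq3$. By Behrend's theorem~\cite{Beh} there is a set $P$ of $\Omega_\eta(N^{1-\eta})$ positive integers, each at most $N/3$, in which $p+p'=2p''$ implies $p=p'=p''$. Label each set of our family by $[N]$. From each member, and for each $1\leq r\leq N/3$ and $p\in P$, take the triple
$$(s_r^{-1}t_{r+p},\ t_{r+p}^{-1}u_{r+2p},\ u_{r+2p}^{-1}s_r).$$
Suppose that a first, a second and a third entry, with parameters $(r,p)$, $(r',p')$ and $(r'',p'')$, have product $1$. They then come from the same member, and $r+p=r'+p'$, $r'+2p'=r''+2p''$ and $r''=r$. Thus $p+p'=2p''$, and the parameters coincide. We therefore have a matching of size at least $c_\eta J^3N^{2-\eta}$, where $c_\eta>0$ depends only on $\eta$. If $N<3$, one triple from each member gives the same conclusion. Consequently
$$(\mu^*(G)|G|)^{3t}\geq c_\eta\,|G|^{-3t\eta}\,\sigma^{3t}(t+1)^{-3n}.$$
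Take $3t$th roots, and let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{cor}\label{cor:barrier}
If $\mu^*(G)\leq k(G)^{-\lambda}$ with $\lambda>0$, then every STPP family in $G$ satisfies~\eqref{eq:CU} for all $\tau\in[2,2+2\lambda]$.
\end{cor}
\begin{proof}
Since $\tau\geq2$, Lemma~\ref{lem:stpp} bounds the left-hand side of~\eqref{eq:CU} by $(\mu^*(G)|G|)^{\tau/2}\leq k(G)^{-\lambda}|G|^{\tau/2}$. By convexity, the right-hand side is at least $k(G)^{1-\tau/2}|G|^{\tau/2}\geq k(G)^{-\lambda}|G|^{\tau/2}$.
\end{proof}

We turn to the passage to subgroups. Let $\pi:H\to G$ be a homomorphism, and let $\beta>0$. A \emph{$\beta$-test} for $\pi$ consists of the following data:
\begin{enumerate}[(a)]
\item a finite set $B$ with a base point $o$, and a transitive group $\Sigma$ of permutations of $B$;
\item a non-empty set $\F$ of maps $u:B\to H$, called \emph{frames}, such that each $\pi\circ u$ is injective, and $\F$ is closed under left multiplication by $H$ and under composition with $\Sigma$;
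\item for every $E\subseteq B$, a set $\ex(E)\subseteq E$ of \emph{exceptional} points, such that $|\ex(E)|\leq\beta|B|$ and $\ex(\sigma E)=\sigma\,\ex(E)$ for all $\sigma\in\Sigma$.
\end{enumerate}
Let $\F_0$ be the set of frames with $u(o)=1$. We call $A\subseteq H$ \emph{rich} if $o\notin\ex(\{o\}\cup u^{-1}(A))$ for at least half of the frames $u\in\F_0$.

\begin{lemma}\label{lem:local}
Suppose that a $\beta$-test for $\pi$ is given and that $\mu(G)>18\beta$. Then there are rich sets $A_1,A_2,A_3\subseteq H\setminus\{1\}$ such that the only solution of $h_1h_2h_3=1$ with $h_s\in A_s\cup\{1\}$ is $h_1=h_2=h_3=1$.
\end{lemma}
\begin{proof}
Let $(x_{1,a},x_{2,a},x_{3,a})_{a\in M}$ be a matching of size $\mu(G)|G|$. For each $s$, the elements $x_{s,a}$ are distinct. Choose a colouring $\kappa:M\to\{1,2,3\}$, an index $a\in M$ and an element $g_1\in G$, independently and uniformly at random. Put $g_2=g_1x_{1,a}$, $g_3=g_2x_{2,a}$ and $g_4=g_1$, so that $g_s^{-1}g_{s+1}=x_{s,a}$ for $s=1,2,3$. Define
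$$X_s=\{x_{s,a'}\mid\kappa(a')=s\},\qquad A_s=\{h\in H\setminus\ker\pi\mid g_s^{-1}\pi(h)g_{s+1}\in X_s\}.$$

Suppose that $h_1h_2h_3=1$ with $h_s\in A_s\cup\{1\}$. Then $g_s^{-1}\pi(h_s)g_{s+1}=x_{s,a_s}$, where either $h_s=1$ and $a_s=a$, or else $a_s\neq a$ and $\kappa(a_s)=s$. These three elements have product $1$, so $a_1=a_2=a_3$. An index has only one colour, so the common value is $a$, and each $h_s$ is $1$.

It remains to show that with positive probability all three sets are rich. Fix $s$, choose $u\in\F_0$ uniformly and independently, and let $\mathcal B$ be the event that $o\in\ex(\{o\}\cup u^{-1}(A_s))$. The set $A_s$ does not depend on the colour of $a$, so
$$\Pr(\mathcal B)=3\Pr(\mathcal B\text{ and }\kappa(a)=s).$$
Now condition on $\kappa$. For $g,g'\in G$ and any frame $v$, let
$$E(g,g',v)=\{j\in B\mid g^{-1}\pi(v(j))g'\in X_s\}.$$
We have $\kappa(a)=s$ if and only if $o\in E(g_s,g_{s+1},u)$. In that case $E(g_s,g_{s+1},u)=\{o\}\cup u^{-1}(A_s)$, since $\pi\circ u$ is injective. Also $(g_s,g_{s+1})$ is uniformly distributed over the $|G||M|$ pairs $(g,g')$ with $g^{-1}g'\in\{x_{s,a'}\mid a'\in M\}$. Hence
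$$\Pr(\mathcal B\text{ and }\kappa(a)=s\mid\kappa)=\frac{|G|}{|M|}\Pr\big(o\in\ex(E(g,g',u))\big),$$
where on the right $g$ and $g'$ are independent and uniform in $G$.

Every frame is uniquely of the form $hu$ with $h\in H$ and $u\in\F_0$, and $g^{-1}\pi(h)$ is again uniform. So the distribution of $E(g,g',u)$ is unchanged if $u$ is chosen from all of $\F$, and this distribution is therefore $\Sigma$-invariant. As $\Sigma$ is transitive, the last probability equals the expected proportion of exceptional points in $B$, which is at most $\beta$. Thus $\Pr(\mathcal B)\leq3\beta/\mu(G)$. By Markov's inequality, $A_s$ fails to be rich with probability at most $6\beta/\mu(G)<1/3$, and the result follows.
\end{proof}

Our first test will take care of quasisimple factors of bounded order. The ideal that it uses goes back to~\cite{CLP,EG,Pet}; for normal subgroups, compare~\cite{BCCGU,Saw}.

\begin{lemma}\label{lem:abelian}
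If $G$ has an elementary abelian subgroup $H$ of order $p^r$, then $\mu^*(G)\leq e^{-r/18}$.
\end{lemma}
\begin{proof}
Identify $\mathbb F_pH$ with $\mathbb F_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, and let $J$ be the ideal spanned by the monomials of degree greater than $(p-1)r/3$. Then $J^3=0$, and by Hoeffding's inequality $J$ has codimension at most $e^{-r/18}|H|$.

Let $\pi$ be the inclusion, let $B=H$ and $o=1$, and take both $\Sigma$ and $\F$ to be the set of left translations. Call $j\in E$ exceptional if every element of $J$ supported on $E$ has coefficient $0$ at $j$. The number of such points is at most the codimension of $J$, so this is an $e^{-r/18}$-test. If $A_1,A_2,A_3$ were as in Lemma~\ref{lem:local}, there would be $f_s\in J$ supported on $A_s\cup\{1\}$ with $f_s(1)\neq0$. The coefficient of $1$ in $f_1f_2f_3$ would be $f_1(1)f_2(1)f_3(1)\neq0$, contradicting $J^3=0$. Hence $\mu(G)\leq18e^{-r/18}$. Apply this to each $G^t$ and use Lemma~\ref{lem:power}.
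\end{proof}

Lastly, we need the formula for class multiplication coefficients with classes replaced by arbitrary functions. For $\phi:H\to\mathbb R$ and an irreducible unitary representation $\rho$ of degree $d_\rho$, put
$$\widehat\phi(\rho)=\frac1{|H|}\sum_{h\in H}\phi(h)\rho(h),\qquad\|\phi\|^2=\frac1{|H|}\sum_{h\in H}\phi(h)^2.$$
The estimate in the following lemma is Gowers'~\cite{Gow}.

\begin{lemma}\label{lem:characters}
For $\phi_1,\phi_2,\phi_3:H\to\mathbb R$ we have
$$\frac1{|H|^2}\sum_{h_1h_2h_3=1}\phi_1(h_1)\phi_2(h_2)\phi_3(h_3)=\sum_\rho d_\rho\,\tr\big(\widehat\phi_1(\rho)\widehat\phi_2(\rho)\widehat\phi_3(\rho)\big).$$
The terms corresponding to any set of representations of degree at least $D$ contribute at most $D^{-1/2}\|\phi_1\|\|\phi_2\|\|\phi_3\|$ in absolute value.
\end{lemma}
\begin{proof}
The identity holds because $\sum_\rho d_\rho\tr\,\rho$ is the regular character. Each trace is bounded by the product of the three Hilbert--Schmidt norms. Parseval's identity $\|\phi\|^2=\sum_\rho d_\rho\|\widehat\phi(\rho)\|_{\mathrm{HS}}^2$ gives $\|\widehat\phi_1(\rho)\|_{\mathrm{HS}}\leq D^{-1/2}\|\phi_1\|$ when $d_\rho\geq D$. Apply Cauchy--Schwarz and Parseval to the other two factors.
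\end{proof}

\section{Products of quasirandom groups}\label{sec:product}

In this section we prove Theorem~\ref{thm:product}. Write $D_i=D(L_i)$. If $D_i<2^{96}$ then $4D_i^{-1/48}>1$, so $L_i$ may be discarded. Since $\mu^*(G)\leq1$, we may therefore assume that $m\geq1$ and that $D_i\geq2^{96}$ for all $i$. Each $L_i$ is then perfect, so $L_i/Z(L_i)$ is non-trivial and has order greater than $D_i^2$.

Let $H=L_1\times\dots\times L_m$, and let $\pi:H\to G$ be the product map. If $\pi(h_1,\dots,h_m)=1$, then $h_i$ is a product of elements centralising $L_i$, whence $\ker\pi\leq Z(H)$. For $I\subseteq[m]$, write $H_I$ for the subgroup $\prod_{i\in I}L_i$ of $H$.

\subsection{The test}
Set
$$b_i=\lfloor D_i^{1/8}\rfloor\geq2^{12},\qquad b_I=\prod_{i\in I}b_i,\qquad b=b_{[m]}.$$
Let $B=[b_1]\times\dots\times[b_m]$, let $o=(1,\dots,1)$, and let $\Sigma=\prod_i\mathrm{Sym}(b_i)$. The frames are the maps
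$$u(j_1,\dots,j_m)=(u_1(j_1),\dots,u_m(j_m)),$$
where $u_i(1),\dots,u_i(b_i)$ lie in distinct cosets of $Z(L_i)$ in $L_i$. Such maps exist, and each $\pi\circ u$ is injective because $\ker\pi\leq Z(H)$. The required closure properties are clear.

For $R\subseteq[m]$, an \emph{$R$-face} is a subset of $B$ obtained by fixing all coordinates outside $R$. We call $R$ \emph{large} if $b_R\geq b^{1/6}$. A \emph{witness} for a point $j$ of $E\subseteq B$ is a function $f:B\to\mathbb R$ such that:
\begin{enumerate}[(W1)]
\item $f$ is supported on $E$ and $f(j)=1$;
\item $\sum_{j'\in B}f(j')^2\leq2$;
\item $f$ sums to zero on every $R$-face with $R$ large.
\end{enumerate}
A point of $E$ is exceptional if it has no witness. This notion is compatible with $\Sigma$, since $\Sigma$ permutes the $R$-faces for each $R$.

\begin{lemma}\label{lem:witness}
These data form a $\beta$-test with $\beta=2^{m+1}b^{-1/6}$.
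\end{lemma}
\begin{proof}
There are $b/b_R$ faces for each $R$, and so at most $2^mb^{5/6}$ faces with $R$ large. Equip $\mathbb R^E$ with the standard inner product and basis $(e_j)_{j\in E}$. Let $P$ be the orthogonal projection onto the span of the indicator functions of these faces, restricted to $E$. Put $p_j=\langle Pe_j,e_j\rangle\geq0$. Then $\sum_jp_j=\mathrm{rank}\,P\leq2^mb^{5/6}$, so at most $\beta b$ points have $p_j>1/2$. If $p_j\leq1/2$, then $f=(e_j-Pe_j)/(1-p_j)$, extended by zero, satisfies (W1) and (W3). Its sum of squares is $1/(1-p_j)\leq2$, so it is a witness.
\end{proof}

\subsection{Weights on a rich set}
For $j\in B$, let $\delta(j)=\{i\mid j_i\neq1\}$. Note that $u(j)\in H_{\delta(j)}$ whenever $u\in\F_0$.

Let $A\subseteq H$ be rich. For at least half of the frames $u\in\F_0$ we may fix a witness $f_u$ for the point $o$ of $\{o\}\cup u^{-1}(A)$. Write $\E_u$ for the average over these frames. For each $I\subseteq[m]$, define $\phi_I:H_I\to\mathbb R$ by
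$$\phi_I(h)=|H_I|\;\E_u\sum_{\substack{\delta(j)=I\\u(j)=h}}f_u(j).$$
Norms and Fourier coefficients of $\phi_I$ are always taken in the group $H_I$.

\begin{lemma}\label{lem:norm}
We have $\phi_\emptyset=1$. If $I\neq\emptyset$, then $\phi_I$ is supported on $A$. Moreover, $\|\phi_I\|^2\leq2^{m+2}b$ for every $I$.
\end{lemma}
\begin{proof}
The first two claims follow from (W1). Let $\psi:H_I\to\mathbb R$. By Cauchy--Schwarz and (W2),
$$\bigg(\frac1{|H_I|}\sum_{h\in H_I}\phi_I(h)\psi(h)\bigg)^2=\bigg(\E_u\sum_{\delta(j)=I}f_u(j)\psi(u(j))\bigg)^2\leq2\sum_{\delta(j)=I}\E_u\,\psi(u(j))^2.$$
If $\delta(j)=I$ and $u$ is uniform in $\F_0$, then $u(j)$ is uniform in $\prod_{i\in I}(L_i\setminus Z(L_i))$, a set of size at least $2^{-m}|H_I|$. Since $\E_u$ involves at least half of $\F_0$, we get $\E_u\,\psi(u(j))^2\leq2^{m+1}\|\psi\|^2$. The right-hand side above is therefore at most $2^{m+2}b\|\psi\|^2$. Now take $\psi=\phi_I$.
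\end{proof}

For an irreducible representation $\rho$ of $H$, let $S(\rho)$ be the set of $i$ for which $\rho$ is non-trivial on $L_i$. As $\rho$ is a tensor product of irreducible representations of the factors, we have
\begin{equation}\label{eq:degree}
d_\rho\geq\prod_{i\in S(\rho)}D_i\geq b_{S(\rho)}^8.
\end{equation}
The irreducible representations of $H_I$ are the restrictions of those $\rho$ with $S(\rho)\subseteq I$. The next lemma says that, up to sign, $\widehat\phi_I(\rho)$ is a polynomial of low weighted degree in the indicator vector of $I$.

\begin{lemma}\label{lem:polynomial}
Let $\rho$ be an irreducible representation of $H$, and let $S=S(\rho)$. There are matrices $\Psi(\rho,R)$, indexed by the subsets $R\subseteq[m]\setminus S$ and equal to zero when $R$ is large, such that
$$\widehat\phi_I(\rho)=(-1)^{|I|}\sum_{R\subseteq I\setminus S}\Psi(\rho,R)\qquad\text{for all }I\supseteq S.$$
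\end{lemma}
\begin{proof}
Let $B(R)=\{j\in B\mid S\subseteq\delta(j)\subseteq S\cup R\}$, and set
$$\Psi(\rho,R)=(-1)^{|S|+|R|}\,\E_u\sum_{j\in B(R)}f_u(j)\rho(u(j)).$$
By definition, $\widehat\phi_I(\rho)=\E_u\sum_{\delta(j)=I}f_u(j)\rho(u(j))$. By inclusion--exclusion, the indicator function of $\{j\mid\delta(j)=I\}$ is
$$\sum_{R\subseteq I\setminus S}(-1)^{|I|-|S|-|R|}1_{B(R)},$$
and the formula follows. The set $B(R)$ is a disjoint union of $R$-faces. On each of them $\rho(u(j))$ is constant, because $\rho$ is trivial on $L_i$ for $i\in R$. If $R$ is large, then $\Psi(\rho,R)=0$ by (W3).
\end{proof}

\subsection{Counting solutions}

\begin{prop}\label{prop:triangle}
If $A_1,A_2,A_3\subseteq H$ are rich, then $h_1h_2h_3=1$ for some $h_1\in A_1$, $h_2\in A_2$ and $h_3\in A_3$.
\end{prop}
\begin{proof}
Suppose not. Let $\phi_{s,I}$ and $\Psi_s(\rho,R)$ be the functions and matrices attached to $A_s$, and put
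$$N_I=\frac1{|H_I|^2}\sum_{\substack{h_1,h_2,h_3\in H_I\\h_1h_2h_3=1}}\phi_{1,I}(h_1)\phi_{2,I}(h_2)\phi_{3,I}(h_3).$$
By Lemma~\ref{lem:norm} we have $N_\emptyset=1$, while $N_I=0$ for $I\neq\emptyset$. Therefore Lemma~\ref{lem:characters} gives
\begin{equation}\label{eq:total}
1=\sum_{I\subseteq[m]}N_I=\sum_\rho d_\rho\sum_{I\supseteq S(\rho)}\tr\big(\widehat\phi_{1,I}(\rho)\widehat\phi_{2,I}(\rho)\widehat\phi_{3,I}(\rho)\big).
\end{equation}

Consider first a representation $\rho$ such that $S=S(\rho)$ satisfies $b_S\leq b^{1/2}$. By Lemma~\ref{lem:polynomial}, and since $(-1)^{3|I|}=(-1)^{|I|}$, the inner sum in~\eqref{eq:total} equals
$$\sum_{R_1,R_2,R_3}\tr\big(\Psi_1(\rho,R_1)\Psi_2(\rho,R_2)\Psi_3(\rho,R_3)\big)\sum_{I\supseteq S\cup R_1\cup R_2\cup R_3}(-1)^{|I|},$$
where the $R_s$ range over the subsets of $[m]\setminus S$ that are not large. For such sets we have $b_Sb_{R_1}b_{R_2}b_{R_3}<b$, so $S\cup R_1\cup R_2\cup R_3$ is a proper subset of $[m]$. The alternating sum over $I$ is thus zero, and $\rho$ contributes nothing to~\eqref{eq:total}.

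Every other $\rho$ has $d_\rho>b^4$ by~\eqref{eq:degree}. For each fixed $I$, Lemmas~\ref{lem:characters} and~\ref{lem:norm} bound the total contribution of these representations by $b^{-2}(2^{m+2}b)^{3/2}$. Summing over $I$ and using $b\geq2^{12m}$, we obtain
$$1\leq2^{3+5m/2}\,b^{-1/2}\leq2^{3-7m/2}<1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Proposition~\ref{prop:triangle}, there are no sets as in the conclusion of Lemma~\ref{lem:local}. Using Lemma~\ref{lem:witness} and the inequality $b_i\geq D_i^{1/8}/2$, we deduce that
$$\mu(G)\leq18\beta=36\prod_{i=1}^m2b_i^{-1/6}\leq36\prod_{i=1}^m4D_i^{-1/48}.$$
The group $G^t$ contains $t$ copies of each $L_i$, and all of these commute. So the same argument bounds $\mu(G^t)$ by $36$ times the $t$th power of the product, and Lemma~\ref{lem:power} removes the factor $36$.
\end{proof}

\section{Products of quasisimple groups}\label{sec:quasi}

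For a quasisimple group $L$, set
$$w(L)=k(L)\,|\Out(L/Z(L))|.$$
Since $|L|$ has at least three prime divisors, $w(L)\geq k(L)\geq4$. Put $D_0=2^{192}$, and observe that
\begin{equation}\label{eq:D0}
4D^{-1/48}\leq D^{-1/96}\leq\tfrac14\qquad\text{for }D\geq D_0.
\end{equation}
By Jordan's theorem on finite linear groups, together with the finiteness of Schur multipliers, only finitely many quasisimple groups have $D(L)<D_0$.

\subsection{Groups of Lie type}
Suppose that $L/Z(L)$ is of Lie type, with untwisted rank $r$ and field parameter $q$. There is an absolute constant $C\geq1$ such that
\begin{equation}\label{eq:lie}
\frac{q^{r/2}}{Cr}\leq k(L)\leq Cq^r,\qquad D(L)\geq\frac{q^{r/2}}C,\qquad|\Out(L/Z(L))|\leq Cr\log_2q.
\end{equation}
These are weak forms of the bounds in~\cite[Theorem 1.1]{FG}, \cite{LS} and~\cite[Section 5.1]{KL}, respectively. The finitely many exceptional covers affect only the value of $C$.

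\begin{lemma}\label{lem:lie}
There is an absolute constant $c_1>0$ such that $4D(L)^{-1/48}\leq w(L)^{-c_1}$ whenever $L$ is quasisimple of Lie type and $D(L)\geq D_0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lie} we have $w(L)\leq C^2q^{2r}\leq C^6D(L)^4$. As $D(L)\geq2$, this is at most a fixed power of $D(L)$. Now apply~\eqref{eq:D0}.
\end{proof}

\subsection{Alternating groups}
Fix $d\geq8$ such that every quasisimple cover of $A_d$, including $A_d$ itself, satisfies $D\geq D_0$.

\begin{lemma}\label{lem:alt}
Let $L$ be quasisimple with $L/Z(L)\cong A_n$, where $n\geq d$. Then $L$ has commuting non-trivial subgroups $K_1,\dots,K_t$ with $\prod_j4D(K_j)^{-1/48}\leq w(L)^{-1/(2d)}$.
\end{lemma}
\begin{proof}
Choose $t=\lfloor n/d\rfloor\geq n/(2d)$ copies of $A_d$ in $A_n$ with disjoint supports, and let $K_j$ be the derived subgroup of the preimage in $L$ of the $j$th copy. Each $K_j$ is a quasisimple cover of $A_d$. These groups are perfect and commute modulo $Z(L)$, so they commute by the three subgroups lemma. By~\eqref{eq:D0}, the product in the statement is at most $4^{-n/(2d)}$.

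On the other hand, $|Z(L)|\leq2$ and $|\Out(A_n)|=2$, while $k(A_n)\leq2k(S_n)\leq2^n$. Hence $w(L)\leq2^{n+2}\leq4^n$, as required.
\end{proof}

\subsection{The remaining groups}
Call a quasisimple group \emph{small} if it is covered by neither Lemma~\ref{lem:lie} nor Lemma~\ref{lem:alt}. By the classification there are finitely many small groups. Let $W$ be an upper bound for $|L|$ and $w(L)$ among them.

\begin{lemma}\label{lem:small}
There is an absolute constant $c_2>0$ such that $\mu^*(G)\leq\prod_iw(L_i)^{-c_2}$ whenever $L_1,\dots,L_m$ are commuting small quasisimple subgroups of $G$.
\end{lemma}
\begin{proof}
A theorem of It\^o~\cite[IV.5.5]{Hup} states that if $p$ is odd and every element of order $p$ in a finite group is central, then the group is $p$-nilpotent. Hence each $L_i$ has a non-central element of prime order, and this order is at most $W$. At least $m/W$ of these elements have the same order $p$. They commute, and they are independent, because the kernel of the product map $\prod_iL_i\to G$ is central. Lemma~\ref{lem:abelian} gives $\mu^*(G)\leq e^{-m/(18W)}$, so we may take $c_2=1/(18W\ln W)$.
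\end{proof}

\subsection{Proof of the main result}
We first combine the three cases in a form that applies to an arbitrary finite group.

\begin{prop}\label{prop:general}
There is an absolute constant $c_0>0$ such that $\mu^*(G)\leq\prod_iw(L_i)^{-c_0}$ whenever $L_1,\dots,L_m$ are commuting quasisimple subgroups of $G$.
\end{prop}
\begin{proof}
Let $w_0$ be the product of $w(L_i)$ over the small groups $L_i$, and let $w_1$ be the product over the others. Discard the small groups, and replace each remaining cover of an alternating group by the subgroups given in Lemma~\ref{lem:alt}. The resulting subgroups commute, so Theorem~\ref{thm:product} and Lemmas~\ref{lem:lie} and~\ref{lem:alt} yield $\mu^*(G)\leq w_1^{-\min\{c_1,1/(2d)\}}$. Also $\mu^*(G)\leq w_0^{-c_2}$ by Lemma~\ref{lem:small}. Take the geometric mean of the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
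We may assume that $G\neq1$. Let $L_1,\dots,L_m$ be the components of $G$. They commute, and since $F^*(G)$ is perfect it is equal to their product $E$. Thus $C_G(E)\leq E$.

Let $N$ be the kernel of the permutation action of $G$ on its components. Suppose that $g\in N$ induces an inner automorphism on every $L_i/Z(L_i)$. After multiplication by an element of $E$, it centralises every $L_i/Z(L_i)$, and hence every $L_i$, as these groups are perfect. So $g\in E$. Therefore $N/E$ embeds in $\prod_i\Out(L_i/Z(L_i))$.

We now use two standard bounds: $k(X)\leq k(Y)k(X/Y)$ for $Y\trianglelefteq X$~\cite{Gal}, and $k(X)\leq5^{m-1}$ for $X\leq\mathrm{Sym}(m)$~\cite{KR}. Since $E$ is a quotient of $\prod_iL_i$, they give
$$k(G)\leq k(E)\,|N/E|\,k(G/N)\leq5^m\prod_{i=1}^mw(L_i)\leq\prod_{i=1}^mw(L_i)^3.$$
Part (i) follows from Proposition~\ref{prop:general}, with $c=c_0/3$. Part (ii) then follows from Corollary~\ref{cor:barrier}.
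\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
Let $L$ be one of the factors, with field parameter $q$. Then $|L|$ is at most a power of $q$ with exponent depending only on $r$. By~\eqref{eq:lie} and the bound $k(L)\geq4$, it follows that $|L|\leq k(L)^{C_r}$ for some $C_r$ depending only on $r$. Proposition~\ref{prop:general} now gives $\mu^*(G)\leq|G|^{-\varepsilon}$ with $\varepsilon=c_0/C_r$. This is the claim about matchings, and Lemma~\ref{lem:stpp} yields $|S||T||U|\leq|G|^{3(1-\varepsilon)/2}\leq|G|^{3/2-\varepsilon}$.
\end{proof}

\rk Proposition~\ref{prop:general} also applies to many groups for which $F^*(G)$ is not perfect. Suppose that $G=G_1\times\dots\times G_m$, where each $G_i$ has a quasisimple subgroup $L_i$ with $k(G_i)\leq k(L_i)^\ell$. By Corollary~\ref{cor:barrier}, every STPP family in $G$ satisfies~\eqref{eq:CU} for $2\leq\tau\leq2+2c_0/\ell$. With $\ell=2$ this covers all direct products of insoluble groups $\mathrm{GL}_n(q)$, since $k(\mathrm{GL}_n(q))\leq q^n$ and $k(\mathrm{SL}_n(q))\geq q^{n-1}$.

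\end{document}
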